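\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\av}{\overline{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Polytopes with a bounded average number of normals]
{Convex polytopes with a bounded average number of normals in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the critical points of the distance function on a family of sheared
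cross-polytopes, and show that the average number of normals through an interior
point is bounded independently of the dimension. Together with a lower bound valid
for all polytopes, this determines the order of the infimum in Santal\'o's problem
for polytopes: it lies between $4$ and an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}
Counting the normals to a convex body that pass through a given point is a classical
problem, which connects convexity with Morse theory and with the statics of rigid
bodies. We refer to Santal\'o \cite{S}, Chakerian \cite{C}, Heil \cite{He}, Hann
\cite{H1}, \cite{H2}, Hug \cite{Hu}, Pardon \cite{P} and Domokos-L\'angi \cite{DL},
and to the accounts in \cite[A3]{CFG} and \cite{LV}. In 1944 Santal\'o asked for the
extremal values of the \emph{average} number $\av(K)$ of normals through a point of a
convex body $K\subset\R^d$.

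In this paper we solve the minimization problem for polytopes up to an absolute
constant factor. Writing $\nu(d)$ for the infimum of $\av(P)$ over all
$d$-dimensional convex polytopes $P$, we prove that
\begin{equation}\label{eq:main}
4\le \nu(d)\le \min\{2d,\,C\}\qquad\text{for all } d\ge 2,
\end{equation}
where $C$ \emph{does not depend on} $d$ (Theorem~\ref{thm:final}). The lower bound is
obtained in Section~\ref{se:critical} (Theorem~\ref{thm:lower}). In
Section~\ref{se:cross} we introduce explicit polytopes $P_d$ with $2d$ vertices and
find which of their faces can carry a normal through a given point. In
Section~\ref{se:average} we deduce that every moment of the number of normals through
a random point of $P_d$ is bounded in $d$, and that the contribution of the faces of
codimension $k\le d-2$ is exponentially small in $k$ (Theorem~\ref{thm:upper}).

Most earlier work concerns the maximum. Hann \cite{H1} and Hug \cite{Hu} proved that
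$\av(K)\le \vol(2K-K)/\vol(K)-1$. For centrally symmetric bodies this reads
$\av(K)\le 3^d-1$, with equality for the cube. The minimum over all convex bodies is
$2$ and is attained by the ball. This gives no information on polytopes, because the
average tends to $3^d-1$ along any sequence of polytopes converging to the ball (cf.\
Remark~\ref{rmk:ball}). In the plane, the problem for polytopes was solved by
Dumitra\c{s}cu \cite{Du}: every convex polygon has average greater than $4$, and
$\nu(2)=4$. In general dimension, Domokos and L\'angi \cite{DL}, addressing the
question of the minimizers raised in \cite{H2}, showed that $\av(P)>2$. The same
average was considered by Nasonov, Panina and Siersma \cite{NPS} as a polyhedral
analogue of the Euclidean distance degree. We know of no earlier upper bound for
$\nu(d)$ that grows less than exponentially. (Counting the faces of a simplex gives
$2^{d+1}-2$.)

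Our upper bound should be compared with what happens at special points. Every polytope
in $\R^d$ has an interior point lying on at least $2d+2$ normals \cite{NPS}, and
Nasonov and Panina raised this to $2d+4$ for generic simple polytopes with $d\ge3$
(see \cite{NP2}, and \cite{NP1}, \cite{NP3} for low dimensions). In view of these
results and of the equality $\nu(2)=4$, one might expect a bound $\av(P)>2d$.
By \eqref{eq:main}, there is no lower bound for the average that tends to infinity
with $d$, even among simple polytopes.

\section{Critical set of the distance function}
\label{se:critical}
Throughout, $d\ge2$, and a polytope is a compact convex polytope in $\R^d$ with
nonempty interior. Faces are nonempty and proper, and $\mathbf{N}_F$ denotes the cone
of outer normal vectors along the face $F$.

\subsection{Normals and faces}
\begin{Definition}
Let $x$ be an interior point of a polytope $P$. A point $z\in\partial P$ is a
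\emph{foot} of $x$ if $\langle z-x,\,p-z\rangle\le0$ for all $p\in P$. The number of
feet of $x$, that is, the number of normals through $x$, is denoted by $N(P,x)$. The
number of those that lie in the relative interior of a face of codimension $k$ is
denoted by $N_k(P,x)$.
\end{Definition}
The feet are the critical points of $z\mapsto |z-x|^2$ on $\partial P$. A foot in
$\relint F$ must be the orthogonal projection of $x$ onto the affine hull of $F$, and
so the relative interior of each face contains at most one. We set
$$
\av(P):=\frac1{\vol(P)}\int_P N(P,x)\,dx,\qquad
\av_k(P):=\frac1{\vol(P)}\int_P N_k(P,x)\,dx .
$$
For generic $x$, a foot on a face of codimension $k$ behaves as a nondegenerate
critical point of index $k-1$. We will need the following consequence, for the lower
bound only (see \cite[Section~2]{NPS}).

\begin{Proposition}\emph{(Nasonov-Panina-Siersma)}\label{prop:morse}
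For almost every $x\in P$,
$$
\sum_{k=1}^d(-1)^{k-1}N_k(P,x)=1+(-1)^{d-1}\qquad\text{and}\qquad
N_2(P,x)\ge N_1(P,x)-1 .
$$
\end{Proposition}

\subsection{Reflection in the faces}
Let $\pi_P:\R^d\to P$ be the nearest point map, and consider the closed set
$$
P^+:=\{y\in\R^d\mid 2\pi_P(y)-y\in P\}\subset 2P-P .
$$
The sets $\relint F+\mathbf{N}_F$ partition the complement of the interior of $P$, and
on each of them the map $2\pi_P-\mathrm{id}$ is the reflection in the affine hull of
$F$. This reflection carries $P^+\cap(\relint F+\mathbf{N}_F)$ onto
$P\cap(\relint F-\mathbf{N}_F)$, which is, up to a null set, the set of points having
a foot in $\relint F$. Summing over all faces we get
\begin{equation}\label{eq:reflection}
\av(P)=\frac{\vol(P^+)}{\vol(P)}-1 .
\end{equation}
This reflection argument is due to Hann \cite{H1}. It has the following consequence.

\begin{Lemma}\label{le:usc}
If the polytopes $Q_j$ converge to the polytope $P$ in the Hausdorff metric, then
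$\limsup_j\av(Q_j)\le\av(P)$.
\end{Lemma}
\begin{proof}
We have $\pi_{Q_j}(y)\to\pi_P(y)$ for every $y$. Hence a point that lies in infinitely
many of the sets $Q_j^+$ lies in $P^+$. These sets are uniformly bounded, so Fatou's
lemma gives $\limsup_j\vol(Q_j^+)\le\vol(P^+)$. Since $\vol(Q_j)\to\vol(P)$, it remains
to apply \eqref{eq:reflection}.
\end{proof}

\begin{Remark}\label{rmk:ball}
Suppose instead that the $Q_j$ converge to the unit ball. For $|y|>1$ the points
$2\pi_{Q_j}(y)-y$ converge to $(2-|y|)\,y/|y|$, which is interior to the ball if $|y|<3$
and exterior to it if $|y|>3$. By \eqref{eq:reflection}, $\av(Q_j)\to3^d-1$. Thus
polytopes with a small average cannot be found by approximating the smooth minimizer.
The multiplication of normals under discretization is studied in \cite{DLS} and
\cite{DL}.
\end{Remark}

\subsection{The lower bound}
For $d=2$ the next statement is the inequality of Dumitra\c{s}cu \cite{Du}.

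\begin{Theorem}\label{thm:lower}
Every polytope $P$ in $\R^d$ satisfies $\av_1(P)>2$ and $\av(P)>4$.
\end{Theorem}
\begin{proof}
Let $F$ be a facet with inward unit normal $\eta$, and let $h$ be the width of $P$ in
the direction $\eta$. For $z\in\relint F$, let $L(z)$ be the length of the chord of $P$
issuing from $z$ in the direction $\eta$, and let $r(z)$ be the radius of the largest
ball in $P$ that touches $F$ at $z$. Then $L(z)\ge 2r(z)$.

If equality holds, this ball also touches $\partial P$ at the point opposite to $z$,
and so $2r(z)=h$. This cannot happen for a sequence of points $z$ tending to the relative
boundary of $F$. Indeed, in the limit we would get a ball of positive radius in $P$ through
a point with two distinct supporting hyperplanes. Therefore $L>2r$ on a nonempty open subset
of $F$.

If $x$ is an interior point and $z$ is a boundary point nearest to it, then $z$ lies in the
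relative interior of a facet and $x=z+t\eta$ with $0<t\le r(z)$. Consequently,
$$
\vol(P)\,\av_1(P)=\sum_F\int_F L>2\sum_F\int_F r\ge2\vol(P),
$$
where the sums run over the facets.

Finally, $N(P,x)\ge2N_1(P,x)$ for almost every $x$. For $d=2$ this follows from the identity
in Proposition~\ref{prop:morse}. For $d\ge3$ it follows from the inequality there, because a
vertex farthest from $x$ is a foot, and so $N_d(P,x)\ge1$.
\end{proof}

\section{Weighted cross-polytopes}
\label{se:cross}
In this section we define the polytopes $P_d$ and bound the number of feet of an arbitrary
interior point in terms of its coordinates.

\subsection{The equations of a normal}
Let $w_1,\ldots,w_d$ be a basis of $\R^d$ and let $0<a_k\le b_k$. We put
\begin{equation}\label{eq:gauge}
y_k(z):=\langle w_k,z\rangle,\qquad \varphi_k(t):=\max\{b_kt,\,-a_kt\},\qquad
G(z):=\sum_{k=1}^d\varphi_k(y_k(z)).
\end{equation}
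The function $\varphi_k$ is $b_k$-Lipschitz and $a_k|t|\le\varphi_k(t)\le b_k|t|$.

For $T>0$ the set $\{G\le T\}$ is a simplicial polytope with $2d$ vertices, combinatorially a
cross-polytope. The relative interiors of its faces are the sets
$$
\{z\mid G(z)=T,\ \sign y_k(z)=\sigma_k\ \text{for all } k\},\qquad
\sigma\in\{-1,0,1\}^d\setminus\{0\},
$$
and the face with sign vector $\sigma$ has codimension $1+\#\{k\mid\sigma_k=0\}$. In
particular, \emph{distinct feet of a point have distinct sign vectors}.

The outer normal cone at a boundary point is generated by the subdifferential of $G$
(see \cite[Section~23]{R}). So, if $z$ is a foot of $x$ with sign vector $\sigma$, then
\begin{equation}\label{eq:normal}
z-x=\lambda u,\qquad u=\sum_{k=1}^d\theta_kw_k,\qquad \lambda>0,
\end{equation}
where
\begin{equation}\label{eq:theta}
-a_k\le\theta_k\le b_k,\qquad \theta_k=b_k\ \text{ if }\sigma_k=1,\qquad
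\theta_k=-a_k\ \text{ if }\sigma_k=-1 .
\end{equation}
Note that $\theta_k\,y_k(z)=\varphi_k(y_k(z))$ for every $k$, and hence $\langle u,z\rangle=T$.

\begin{Example}\label{ex:thin}
Let $w_k=e_k$ be the standard basis, let $a_k=b_k=\varepsilon^k$ with $0<\varepsilon<1$, and let
$T=1$. Take a foot $z$ of $x$, and let $m$ be the least index with $z_m\ne0$. Then
$\lambda\varepsilon^m=|z_m-x_m|\le2\varepsilon^{-m}$, and so
$$
\varepsilon^k|z_k-x_k|\le\lambda\varepsilon^{2k}\le2\varepsilon^2\qquad\text{for } k>m .
$$
Suppose that $\varepsilon^k|x_k|>2\varepsilon^2$ for all $k$. Then $\sigma_k=\sign x_k$ for
$k>m$. Thus $\sigma$ is determined by $m$ and $\sigma_m$, and $x$ has at most $2d$ feet. When $x$
is uniformly distributed in the polytope, $(\varepsilon^kx_k)_k$ is uniformly distributed in the
standard cross-polytope, so our assumption fails on a proportion of the volume that tends to $0$
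with $\varepsilon$. No point has more than $3^d-1$ feet, and we conclude that $\nu(d)\le2d$.
\end{Example}

\subsection{The polytopes $P_d$}
In Example~\ref{ex:thin} each of the $d$ scales can contribute two normals. To remove these
contributions we make the weights $a_k$ and $b_k$ very unequal, and we couple each coordinate to
the two preceding ones with opposite signs. From now on, $\delta:=1/10$ and
\begin{equation}\label{eq:data}
w_k:=e_k+\tfrac14\,(e_{k-1}-e_{k-2}),\qquad a_k:=\delta^{2k+5},\qquad b_k:=\delta^{2k},
\end{equation}
with the convention $e_0=e_{-1}=0$.

\begin{Definition}
$P_d$ is the polytope $\{G\le1\}$, where $G$ is given by \eqref{eq:gauge} and \eqref{eq:data}.
\end{Definition}

In coordinates,
\begin{equation}\label{eq:coords}
y_k(z)=z_k+\tfrac14\,(z_{k-1}-z_{k-2}),\qquad
u_k=\theta_k+\tfrac14\,(\theta_{k+1}-\theta_{k+2})\qquad(1\le k\le d),
\end{equation}
where $z_k=0$ for $k\le0$ and $\theta_k=0$ for $k>d$. Considering an entry of largest absolute
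value, we obtain
\begin{equation}\label{eq:inverse}
\max_{k\le l}|z_k|\le2\max_{k\le l}|y_k(z)|\quad(z\in\R^d,\ 1\le l\le d),\qquad\quad
|u|\ge\tfrac12\max_k|\theta_k| .
\end{equation}

\subsection{Levels}
For a nonzero sign vector $\sigma$, let $\rho$ be the largest of the numbers $b_k$ with
$\sigma_k=1$ and $a_k$ with $\sigma_k=-1$. It is a power of $\delta$. The \emph{level} of $\sigma$,
or of a foot with sign vector $\sigma$, is the integer $m$ for which
$$
\rho=\delta^{2m+5}\qquad\text{or}\qquad\rho=\delta^{2m+4}.
$$
Thus $-1\le m\le d$. In the first case $\rho=a_m$ and $\sigma_m=-1$, while in the second
$\rho=b_{m+2}$ and $\sigma_{m+2}=1$. For $k<m$ we have $b_k>a_k>\rho$, and therefore
\begin{equation}\label{eq:vanish}
\sigma_k=0\qquad\text{for all } k<m .
\end{equation}

For the rest of this section we fix $T>0$ and an interior point $x$ of $TP_d=\{G\le T\}$. We write
\begin{equation}\label{eq:E}
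E_0:=T-G(x),\qquad E_k:=\varphi_k(y_k(x))\quad(1\le k\le d),\qquad
S_j:=\sum_{k=0}^{\min\{j,d\}}E_k ,
\end{equation}
so that $S_d=T$. Let $z$ be a foot of $x$ of level $m$, let $\lambda$, $u$, $\theta$ be as in
\eqref{eq:normal} and \eqref{eq:theta}, and put
$$
\Delta_k:=y_k(z)-y_k(x)=\lambda\langle w_k,u\rangle .
$$
Since $|\theta_j|\le\delta^{2j}$, formulas \eqref{eq:coords} give $|u_j|\le\frac32\delta^{2j}$ and
$|\langle w_k,u\rangle|\le3\delta^{2k-4}$. Hence
\begin{equation}\label{eq:Delta}
b_k|\Delta_k|\le3\lambda\delta^{4k-4}.
\end{equation}
We first see what the equation $G(z)=T$ says about $\lambda$.

\begin{Lemma}\label{le:lambda}
We have $\lambda\delta^{4m}\le16\,\delta^{-15}S_{m+3}$. If $m\ge1$, we also have
$S_{m-1}\le4\,\delta^{-4}\,\lambda\delta^{4m}$.
\end{Lemma}
\begin{proof}
From $\langle u,z\rangle=T$ we get
$$
\lambda|u|^2=\langle u,z-x\rangle=E_0+\sum_{k=1}^dD_k,\qquad\text{where }\
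D_k:=E_k-\theta_k\,y_k(x).
$$
For $k\le m+3$ we use the estimate $D_k\le(1+b_k/a_k)E_k\le2\delta^{-5}E_k$. For $k\ge m+4$ we use
instead
$$
D_k=\varphi_k(y_k(x))-\varphi_k(y_k(z))+\theta_k\Delta_k\le2b_k|\Delta_k|\le6\lambda\delta^{4k-4},
$$
and these terms add up to at most $7\lambda\delta^{4m+12}\le\frac18\lambda\delta^{4m+10}$. By
\eqref{eq:inverse} we have $|u|\ge\rho/2\ge\delta^{2m+5}/2$. Altogether,
$$
\tfrac14\lambda\delta^{4m+10}\le2\delta^{-5}S_{m+3}+\tfrac18\lambda\delta^{4m+10},
$$
which is the first inequality.

If $m\ge1$, then \eqref{eq:vanish} gives $T=G(z)=\sum_{k\ge m}\varphi_k(y_k(z))$. Subtracting
$\sum_{k\ge m}E_k$ and using \eqref{eq:Delta}, we find
\[
S_{m-1}=\sum_{k\ge m}\bigl(\varphi_k(y_k(z))-\varphi_k(y_k(x))\bigr)
\le\sum_{k\ge m}b_k|\Delta_k|\le4\lambda\delta^{4m-4}.\qedhere
\]
\end{proof}

\subsection{Intermediate levels}
The next lemma is the reason for the choice \eqref{eq:data}. At an intermediate level, the signs
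in $w_k$ force $\lambda$ to be bounded in terms of the quantity
$$
M_m:=\max_{1\le i\le m+2}\delta^{2(m+2-i)}E_i\qquad(1\le m\le d-2),
$$
which is typically much smaller than the sum $S_{m-1}$.

\begin{Lemma}\label{le:key}
If $1\le m\le d-2$, then $\lambda\delta^{4m}\le20\,\delta^{-14}M_m$.
\end{Lemma}
\begin{proof}
Put $Y:=\max_{i\le m+2}|y_i(x)|$. We will show that $\lambda\rho\le20Y$.

Suppose first that $\rho=a_m$, so that $\theta_m=-\rho$. Since $b_{m+2}>\rho$, we cannot have
$\sigma_{m+2}=1$, and so $y_{m+2}(z)\le0$. By \eqref{eq:coords},
$$
16\,\langle w_{m+2},u\rangle=-4\theta_m+3\theta_{m+1}+18\theta_{m+2}+3\theta_{m+3}-4\theta_{m+4}.
$$
The bounds \eqref{eq:theta} give $\theta_{m+j}\ge-\delta^{2j}\rho$ for $j\ge1$, and
$\theta_{m+4}\le\delta^3\rho$. So the right hand side is at least
$(4-3\delta^2-18\delta^4-3\delta^6-4\delta^3)\rho\ge2\rho$. Therefore
$$
0\ge y_{m+2}(z)=y_{m+2}(x)+\lambda\langle w_{m+2},u\rangle\ge-Y+\tfrac18\lambda\rho ,
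$$
that is, $\lambda\rho\le 8Y$.

Suppose now that $\rho=b_{m+2}$, so that $\theta_{m+2}=\rho$. Since $b_{m+1}>\rho$, we have
$y_{m+1}(z)\le0$. By \eqref{eq:vanish} and \eqref{eq:inverse}, $z_k=0$ for $k<m$. In particular
$z_{m-1}=0$, and hence $y_{m+1}(z)=z_{m+1}+\frac14z_m$. By \eqref{eq:coords},
$$
16\,\bigl(u_{m+1}+\tfrac14u_m\bigr)=4\theta_m+17\theta_{m+1}+3\theta_{m+2}-4\theta_{m+3}.
$$
Here $\theta_m\ge-\delta\rho$, $\theta_{m+1}\ge-\delta^3\rho$ and $\theta_{m+3}\le\delta^2\rho$. So
the right hand side is at least $(3-4\delta-17\delta^3-4\delta^2)\rho\ge2\rho$. As
$|x_m|,|x_{m+1}|\le2Y$ by \eqref{eq:inverse}, we get
$$
0\ge z_{m+1}+\tfrac14z_m=x_{m+1}+\tfrac14x_m+\lambda\bigl(u_{m+1}+\tfrac14u_m\bigr)
\ge-\tfrac52Y+\tfrac18\lambda\rho ,
$$
that is, $\lambda\rho\le20Y$.

In both cases $\rho\ge\delta^{2m+5}$. Moreover $|y_i(x)|\le E_i/a_i=\delta^{-2i-5}E_i$, so
\[
\lambda\delta^{4m}\le20\,\delta^{2m-5}\,Y\le20\max_{1\le i\le m+2}\delta^{2m-2i-10}E_i
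=20\,\delta^{-14}M_m.\qedhere
\]
\end{proof}

\subsection{Counting the feet}
Let $A:=\delta^{-21}$. For $-1\le m\le d-2$ we define
\begin{equation}\label{eq:U}
U_m:=\#\bigl\{k\mid m+4\le k\le d,\ \ E_k\le A\,\delta^{4(k-m)}S_{m+3}\bigr\},
\end{equation}
and
\begin{equation}\label{eq:chi}
\chi_m:=\begin{cases}
1, & \text{if } m\le0,\ \text{ or if } m\ge1 \text{ and } S_{m-1}\le A\,M_m,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
These numbers depend only on $E_0,\ldots,E_d$.

\begin{Proposition}\label{prop:count}
For $-1\le m\le d-2$, the point $x$ has at most $3^{4+U_m}\chi_m$ feet of level $m$, and each of
them lies in the relative interior of a face of codimension at most $m+4+U_m$. It has at most $8$
feet of level greater than $d-2$, and these lie on vertices or edges.
\end{Proposition}
\begin{proof}
Let $z$ be a foot of level $m\le d-2$ with sign vector $\sigma$. If $m\ge1$,
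Lemmas~\ref{le:lambda} and~\ref{le:key} give $S_{m-1}\le80\,\delta^{-18}M_m\le AM_m$. So
$\chi_m=1$ whenever such a foot exists.

Let $k\ge m+4$. If $\sigma_k\ne\sign y_k(x)$, then $|y_k(x)|\le|\Delta_k|$. By \eqref{eq:Delta} and
Lemma~\ref{le:lambda}, this implies
$$
E_k\le b_k|\Delta_k|\le3\lambda\delta^{4k-4}\le48\,\delta^{-19}\,\delta^{4(k-m)}S_{m+3}
\le A\,\delta^{4(k-m)}S_{m+3}.
$$
Hence, for every $k\ge m+4$ that is not counted in \eqref{eq:U}, we have $\sigma_k=\sign y_k(x)$,
and this sign is nonzero because $E_k>0$. By \eqref{eq:vanish}, the only entries of $\sigma$ that
remain undetermined are those with $m\le k\le m+3$ and the $U_m$ entries counted in \eqref{eq:U}.
This leaves at most $3^{4+U_m}$ sign vectors, each with at most $m+3+U_m$ zero entries.

If the level is $d-1$ or $d$, then by \eqref{eq:vanish} only $\sigma_{d-1}$ and $\sigma_d$ can be
nonzero, which gives the last assertion.
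\end{proof}

\begin{Remark}
Eliminating critical points by arranging for the distance to increase along a spiral of faces is
the idea behind the monostatic polyhedron of Conway and Guy \cite{CGG}; see Dawson \cite{Da} for
simplices of high dimension. Those constructions concern a single point, the centroid, and only its
feet on facets. Here we need to control faces of all dimensions, and all interior points outside
sets of very small volume.
\end{Remark}

\section{The average number of normals}
\label{se:average}
We will now integrate the bound of Proposition~\ref{prop:count} over $P_d$.

\subsection{Random points}
We use a standard description of the uniform distribution by exponential random variables (cf.\
\cite{BGMN} for the case of $\ell_p$-balls). Let $X$ be a random vector in $\R^d$ with density
proportional to $e^{-G}$, let $E_0$ be an independent exponential variable of mean $1$, and put
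$T:=G(X)+E_0$. The pair $(X,T)$ has density proportional to $e^{-t}\,\bfone_{\{G(x)<t\}}$.
Conditionally on $T$, the point $X$ is therefore uniformly distributed in $TP_d$, and so $X/T$ is
uniformly distributed in $P_d$. Note that $N_k(P_d,X/T)=N_k(TP_d,X)$.

The vector $(y_1(X),\ldots,y_d(X))$ has density proportional to $\prod_ke^{-\varphi_k(y_k)}$, and
$\varphi_k$ maps Lebesgue measure on $\R$ to a multiple of Lebesgue measure on $[0,\infty)$. Hence,
for $x=X$, \emph{the numbers $E_0,\ldots,E_d$ in \eqref{eq:E} are independent exponential variables
of mean $1$}.

\begin{Lemma}\label{le:prob}
Let $c:=1/(16A)$. For every $t\ge1$ there is a constant $K_t$, depending only on $t$, such that
$$
\Ex\bigl[\,t^{U_m}\chi_m\bigr]\le K_t\,e^{-2cm}\qquad\text{for all } d\ge2 \text{ and } -1\le m\le d-2 .
$$
\end{Lemma}
\begin{proof}
We estimate the two factors separately and then combine them.

{\bf Step 1:} Write $S=S_{m+3}$. The variables $E_k$ with $k\ge m+4$ are independent of each other
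and of $S$, and $\Prob(E_k\le s)\le\min\{1,s\}$. So, for $\tau\ge1$,
$$
\Ex\bigl[\tau^{U_m}\mid S\bigr]\le\prod_{j\ge1}\Bigl(1+(\tau-1)\min\{1,A\delta^{4j}S\}\Bigr).
$$
Let $J$ be the number of $j\ge1$ with $A\delta^{4j}S>1$. As $\delta^{-4}>e$, we have
$J\le\log(1+AS)$. The first $J$ factors are equal to $\tau$. For $j>J$ we have
$A\delta^{4j}S\le\delta^{4(j-J-1)}$, so the product of the other factors is at most $e^{2\tau}$.
Thus the conditional expectation is at most $e^{2\tau}(1+AS)^{\log\tau}$. Since $S$ is a sum of at
most $m+4$ exponential variables of mean $1$, Minkowski's inequality bounds its $L^p$-norm by
$m+4$ times a constant depending only on $p$. It follows that
\begin{equation}\label{eq:step1}
\Ex\bigl[\tau^{U_m}\bigr]\le K'_\tau\,(m+4)^{\log\tau},
\end{equation}
where $K'_\tau$ depends only on $\tau$.

{\bf Step 2:} Let $m\ge1$. The sum $S_{m-1}$ has $m$ terms, so
$$
\Prob(S_{m-1}\le m/2)\le e^{m/2}\,\Ex\bigl[e^{-S_{m-1}}\bigr]=(\sqrt e/2)^m\le e^{-m/6}.
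$$
On the other hand, using $\delta^{-2j}\ge j+1$,
$$
\Prob(AM_m>m/2)\le\sum_{j\ge0}\exp\Bigl(-\frac{m\,\delta^{-2j}}{2A}\Bigr)
\le\sum_{j\ge0}e^{-8cm(j+1)}\le\frac{e^{-8cm}}{1-e^{-8c}} .
$$
If $\chi_m=1$, one of these two events occurs. Hence there is an absolute constant $K''$ with
\begin{equation}\label{eq:step2}
\Prob(\chi_m=1)\le K''e^{-8cm}.
\end{equation}
Taking $K''\ge1$, this also holds for $m=-1$ and $m=0$.

{\bf Step 3:} By the Cauchy-Schwarz inequality, \eqref{eq:step1} with $\tau=t^2$, and
\eqref{eq:step2},
$$
\Ex\bigl[\,t^{U_m}\chi_m\bigr]\le\bigl(K'_{t^2}K''\bigr)^{1/2}(m+4)^{\log t}\,e^{-4cm}.
$$
The lemma follows because $(m+4)^{\log t}e^{-2cm}$ is bounded for $m\ge-1$.
\end{proof}

\subsection{Bounds independent of the dimension}
\begin{Theorem}\label{thm:upper}
For every $p\ge1$ there is a constant $C_p$, depending only on $p$, such that
\begin{equation}\label{eq:moments}
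\frac1{\vol(P_d)}\int_{P_d}N(P_d,x)^p\,dx\le C_p\qquad\text{for all } d\ge2 .
\end{equation}
In particular, $\av(P_d)\le C_1$. Moreover, there are absolute constants $C',c>0$ such that
\begin{equation}\label{eq:decay}
\av_k(P_d)\le C'e^{-ck}\qquad\text{for } 1\le k\le d-2 .
\end{equation}
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:count},
$$
N(P_d,X/T)\le8+81\sum_{m=-1}^{d-2}3^{U_m}\chi_m .
$$
Minkowski's inequality and Lemma~\ref{le:prob} with $t=3^p$ then give
$$
\Bigl(\Ex\bigl[N(P_d,X/T)^p\bigr]\Bigr)^{1/p}\le8+81\,K_{3^p}^{1/p}\sum_{m=-1}^\infty e^{-2cm/p}.
$$
The right hand side is finite and does not involve $d$, which proves \eqref{eq:moments}.

Now let $k\le d-2$. A foot in the relative interior of a face of codimension $k$ does not lie on a
vertex or an edge. By Proposition~\ref{prop:count}, its level $m$ is at most $d-2$ and satisfies
$k\le m+4+U_m$. Therefore
$$
e^{ck}N_k(P_d,X/T)\le81\sum_{m=-1}^{d-2}e^{c(m+4)}\,(3e^c)^{U_m}\chi_m .
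$$
By Lemma~\ref{le:prob} with $t=3e^c$, the expectation of the right hand side is at most
$C':=81\,e^{4c}K_{t}\sum_{m\ge-1}e^{-cm}$, and we obtain \eqref{eq:decay}.
\end{proof}

\begin{Remark}
By \eqref{eq:moments}, the points of $P_d$ that lie on at least $s$ normals fill a proportion at
most $C_p\,s^{-p}$ of the volume. In particular, the points with $2d+2$ or more normals, which exist
in every polytope by \cite{NPS}, fill a proportion of $P_d$ that decays faster than any power of
$1/d$. In mechanical terms, if the center of mass of $P_d$ is placed uniformly at random, the
expected number of static equilibria, of all indices together, is bounded in $d$.
\end{Remark}

\subsection{The infimum}
Every polytope is a Hausdorff limit of simple polytopes, obtained by small generic translations
of its facets, and of simplicial polytopes, obtained by small generic displacements of its
vertices. By Lemma~\ref{le:usc}, the infimum of $\av$ does not change when it is restricted to
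either class. Combining this with Theorem~\ref{thm:lower}, Example~\ref{ex:thin} and
Theorem~\ref{thm:upper}, we arrive at the statement announced in the introduction.

\begin{Theorem}\label{thm:final}
There is an absolute constant $C$ such that, for every $d\ge2$, the infimum $\nu(d)$ of the average
number of normals over all convex polytopes in $\R^d$ satisfies
$$
4\le\nu(d)\le\min\{2d,\,C\}.
$$
The infimum over simple polytopes and the infimum over simplicial polytopes are both equal to
$\nu(d)$.
\end{Theorem}

For $d=2$ we recover the value $\nu(2)=4$ of \cite{Du}. For $d\ge3$, the lower bound improves the
inequality $\av(P)>2$ of \cite{DL}, and the upper bound shows that it is of the right order. We have
made no attempt to optimize $C$, and the value that our proof gives is very large. The exact value
of $\nu(d)$ for $d\ge3$ is not determined here.

\end{document}
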